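\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Tor}{Tor}

\def\vP{\vec{P}}
\def\vN{\vec{N}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Sph{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\bO{\mathbf{0}}
\def\bI{\mathbf{1}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\be{\mathbf{e}}
\def\op{\mathrm{op}}

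\title[Directed paths on pre-cubical sets of bounded dimension]{Spaces of directed paths on pre-cubical sets\\ of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the dimension of a pre-cubical set $K$ restricts the homotopy type of its space of directed paths $\vP(K)_\bO^\bI$, and we find the exact threshold. Every $n$--dimensional complex is such a space for some $K$ of dimension $n+1$, whereas a closed hyperbolic $n$--manifold is not even a retract of one if $\dim K\leq n$. In particular, no bounded number of concurrent processes produces all finite homotopy types. We also prove that $x^q=0$ for every mod $p$ cohomology class $x$ of positive degree on $\vP(K)_\bO^\bI$ and every power $q\geq \dim K$ of $p$, and that execution spaces of three processes have the homotopy types of non-positively curved cube complexes.
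\end{abstract}

\maketitle

\section{Introduction}

In directed algebraic topology \cite{Grandis,FGHMR}, the states of a concurrent program form a space, and its runs are certain distinguished paths, called d-paths. The d-paths from the initial state $\bO$ to the final state $\bI$ form \emph{the execution space} of the program. A basic problem of the subject is to say which homotopy types execution spaces have, and what they reveal about the program.

The standard state spaces are geometric realizations of pre-cubical sets ($\square$--sets), the objects underlying Pratt's Higher Dimensional Automata \cite{Pratt}. An $n$--cube stands for $n$ actions in progress at once, so the dimension of a $\square$--set $K$ is the degree of concurrency of the system. A program made of $d$ sequential processes without loops or branchings is modeled by a Euclidean complex in $\R^d$, i.e., by a union of cubes of the integer grid.

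Combinatorial models of the execution space $\vP(K)_\bO^\bI$ were found for special classes of $\square$--sets in \cite{R-Simplicial,Z-I}, and for all $\square$--sets by Ziemia\'nski \cite{Z-II}. Ziemia\'nski also proved that every finite connected complex is, up to homotopy, a component of the execution space of a Euclidean complex \cite{Z-PV}. In that construction the number of processes grows with the complex. This leaves the question whether some fixed number of processes, or at least some fixed degree of concurrency, already produces every finite homotopy type. Counting dimensions of cells does not decide it: running programs one after another multiplies their execution spaces, so three processes already produce tori of all dimensions. As far as we know, no restriction on the homotopy type has been found for any fixed $d\geq 3$.

We prove that the answer is negative, and that every additional dimension yields new homotopy types.

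\begin{thm}\label{t:Main}
Let $n\geq 2$.
\begin{enumerate}[\normalfont (a)]
\item Every $n$--dimensional simplicial complex has the homotopy type of the execution space of a $\square$--set of dimension $n+1$. Every finite one also has the homotopy type of the execution space of a Euclidean complex in $\R^{2n+2}$.
\item A closed hyperbolic $n$--manifold is not a homotopy retract of the execution space of any $\square$--set of dimension at most $n$.
\end{enumerate}
\end{thm}

Closed hyperbolic manifolds exist in all dimensions $n\geq 2$ \cite{Borel}. Part (b) comes from a property shared by all execution spaces.

\begin{thm}\label{t:Compression}
Let $K$ be a bi-pointed $\square$--set of dimension at most $d$, where $d\geq 2$, and let $\Gamma$ be a torsion-free hyperbolic group. Then every map $\vP(K)_\bO^\bI\to B\Gamma$ factors, up to homotopy, through a CW-complex of dimension at most $d-1$.
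\end{thm}

There is a second obstruction, which does not involve the fundamental group and is present at every prime.

\begin{thm}\label{t:Powers}
Let $K$ be a bi-pointed $\square$--set of dimension at most $d$, where $d\geq 2$. Let $p$ be a prime and $x\in H^m(\vP(K)_\bO^\bI;\F_p)$, $m>0$. Then every stable mod $p$ cohomology operation of degree greater than $m(d-2)$ vanishes on $x$. In particular, $x^q=0$ for every power $q\geq d$ of $p$.
\end{thm}

Thus no fixed dimension suffices even for simply connected spaces: $\mathbb{CP}^n$ requires a dimension greater than $n/2$. In these two theorems $K$ may be infinite and may have loops and self-linked cubes. For three processes, much more is true.

\begin{thm}\label{t:Three}
The execution space of every bi-pointed Euclidean complex in $\R^3$ has the homotopy type of a finite non-positively curved cube complex. In particular, its components are aspherical and their fundamental groups are torsion-free.
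\end{thm}

This fails for four processes, which produce $S^2$. Theorem \ref{t:Main} determines exactly the dimension needed to realize all finite $n$--dimensional complexes. For the number of processes it gives only the bounds $n+1$ and $2n+2$, and we do not determine the exact value.

\subsubsection*{Organization of the paper and relationship with earlier work}

All arguments are carried out in the cube chain category of \cite{Z-II}, which is recalled in Section 2. In Section 3 we define cuts. A cut selects one cube in every cube chain, and it presents the execution space as a homotopy colimit of products ``past $\times$ future'' over a category of dimension at most $d-1$. Decompositions along a fixed subset of the state space were used by Raussen \cite{R-Trace} and by Raussen and Ziemia\'nski \cite{RZ}. Here the position of the cut may depend on the homotopy classes of the past and of the future of a path.

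Section 4 exploits this freedom. Given a map to $B\Gamma$, we cut every path at the first moment when loops in its past become visible in $\Gamma$. Loops in the past commute with loops in the future, so after this moment the future contributes only a subgroup of a centralizer. This leads to Theorem \ref{t:Compression}. Commuting subgroups were used to obstruct maps from products by Kotschick and L\"oh \cite{KL}. In Section 5, simpler cuts give the constructions for Theorem \ref{t:Main}.

Theorem \ref{t:Powers} is proved in Section 6 with a filtration of Eilenberg--Moore type, taken relative to the fundamental category. For ordinary loop spaces of simply connected complexes, vanishing theorems for $p$--th powers are due to Anick \cite{Anick}; see also Menichi \cite{Menichi}. Section 7 contains the proof of Theorem \ref{t:Three}.

If $\dim K=2$, the cube chain category is a subdivision of a Squier complex, whose fundamental groups are the diagram groups of Guba and Sapir. The closest predecessors of our results concern this case. Squier complexes are non-positively curved (Farley \cite{Farley}), their homology is free (Guba and Sapir \cite{GS}), and hyperbolic diagram groups are free (Genevois \cite{Genevois}). Goubault and Mimram \cite{GM} study non-positively curved \emph{state} spaces; Theorem \ref{t:Three} makes no curvature assumption on the state space.

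\section{Preliminaries}

We follow the notation of \cite{Z-II}. Spaces are considered up to weak homotopy equivalence and are tacitly replaced by CW-approximations. For a small category $\cC$, the realization of its nerve is denoted by $|\cC|$. Topological terms applied to $\cC$, such as connectedness or dimension, refer to $|\cC|$.

\subsection{$\square$--sets}
\emph{A $\square$--set} $K$ consists of sets $K[n]$ of $n$--cubes, $n\geq 0$, and face maps $d^\varepsilon_i:K[n]\to K[n-1]$, where $\varepsilon\in\{0,1\}$ and $1\leq i\leq n$, subject to $d^\varepsilon_id^\eta_j=d^\eta_{j-1}d^\varepsilon_i$ for $i<j$. It has \emph{dimension at most $d$} if $K[n]=\emptyset$ for $n>d$, and it is \emph{bi-pointed} if two vertices $\bO,\bI$ are chosen. \emph{A d-path} in the geometric realization $|K|$ is a finite concatenation of paths, each of which runs in one cube with non-decreasing coordinates. The space of d-paths from $x$ to $y$ is denoted by $\vP(K)_x^y$.

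Put $\underline{n}=\{1,\dots,n\}$. For $c\in K[n]$ and $S\subseteq T\subseteq\underline{n}$, let $c[S,T]$ be the face of $c$ on which the coordinates in $S$ are equal to $1$ and those outside $T$ are equal to $0$. The initial and the final vertex of $c$ are $c[\emptyset,\emptyset]$ and $c[\underline n,\underline n]$.

\subsection{Cube chains}
\emph{A cube chain} from a vertex $x$ to a vertex $y$ is a sequence $\bc=(c_1,\dots,c_l)$ of cubes of positive dimensions $n_1,\dots,n_l$ that starts at $x$ and ends at $y$, the final vertex of each cube being the initial vertex of the next one. If $x=y$, the empty chain is allowed. Equivalently, $\bc$ is an endpoint-preserving $\square$--map $\square^{n_1}\vee\dots\vee\square^{n_l}\to K$. Its \emph{length} is $n_1+\dots+n_l$.

Cube chains form a category $\Ch(K)_x^y$, whose morphisms are the bi-pointed maps of wedges of cubes over $K$. Explicitly, a morphism $\be\to\bc$ is a choice, for each $i$, of a flag
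\begin{equation}\label{e:Flag}
	\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_r=\underline{n_i},
\end{equation}
such that $\be$ is obtained by replacing each $c_i$ with the sequence $c_i[S_0,S_1],\dots,c_i[S_{r-1},S_r]$. We write $\Ch(K)$ for $\Ch(K)_\bO^\bI$.

\begin{thm}[{Ziemia\'nski \cite[Theorem 7.6]{Z-II}}]\label{t:Z}
For every $\square$--set $K$ and all vertices $x,y$, the spaces $\vP(K)_x^y$ and $|\Ch(K)_x^y|$ are weakly homotopy equivalent.
\end{thm}

\subsection{The fundamental category}
Concatenation $(\ba,\bb)\mapsto\ba\bb$ defines associative functors
\[
	\Ch(K)_x^y\times\Ch(K)_y^z\to\Ch(K)_x^z.
\]
Cubes of dimension $0$ that appear in a concatenation are to be omitted. Let $\Pi(x,y)$ be the set of components of $\Ch(K)_x^y$; we regard each component as a full subcategory. The sets $\Pi(x,y)$ form a category $\Pi$, with composition written in the order of concatenation. A cube or a chain will also stand for its class in $\Pi$. For $S\subseteq T\subseteq U$ we have
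\begin{equation}\label{e:FacesInPi}
	c[S,T]\,c[T,U]=c[S,U]\qquad\text{in $\Pi$.}
\end{equation}

\subsection{Euclidean complexes}\label{ss:Euclid}
\emph{An elementary cube} in $\R^d$ is a product of $d$ sets of the form $\{k\}$ or $[k,k+1]$, where $k$ is an integer. \emph{A Euclidean complex} is a set of elementary cubes that is closed under taking faces. It is a $\square$--set, and its d-paths are the paths in $|K|\subseteq\R^d$ with non-decreasing coordinates. If $x\leq y$ and $K$ contains the whole box $[x,y]$, then $\vP(K)_x^y$ is convex, and so $\Ch(K)_x^y$ is contractible.

Suppose that $K$ admits a $\square$--map to a Euclidean complex. Then every cube chain is injective as a map from a wedge of cubes. Hence $\Ch(K)_x^y$ is a poset, in which $\be\leq\bc$ if and only if each cube of $\be$ is a face of a cube of $\bc$.

\subsection{Nerves}\label{ss:Nerves}
We use the following standard facts. The first three are from \cite[\S 1]{Quillen}, and the last one is the main theorem of \cite{Thomason}. Let $q:\cC\to\cD$ be a functor.
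\begin{enumerate}[\normalfont (N1)]
\item If $q$ has an adjoint, then $|q|$ is a homotopy equivalence.
\item The forgetful functors induce a homotopy equivalence $\hocolim_{\sigma\in\cD^\op}|\sigma\downarrow q|\to|\cC|$.
\item If all $\sigma\downarrow q$ are contractible, or all $q\downarrow\sigma$ are, then $|q|$ is a homotopy equivalence.
\item The homotopy colimit of the nerves of a diagram of categories is naturally equivalent to the nerve of its Grothendieck construction.
\end{enumerate}

\section{Cuts}

Fix a bi-pointed $\square$--set $K$ of dimension at most $d$ and a subset $W\subseteq\Pi(\bO,\bI)$. Let $\Ch_W\subseteq\Ch(K)$ be the union of the components that belong to $W$. \emph{A splitting} is a pair $(u,v)\in\Pi(\bO,z)\times\Pi(z,\bI)$ such that $uv\in W$; the vertex $z$ is its \emph{middle vertex}.

\begin{df}\label{d:Cut}
\emph{A cut} of $W$ is a partition of the set of splittings into \emph{early} and \emph{late} ones such that
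\begin{enumerate}[\normalfont (a)]
\item $(1,w)$ is early and $(w,1)$ is late for every $w\in W$,
\item if $(us,v)$ is early, then $(u,sv)$ is early.
\end{enumerate}
\end{df}

Fix a cut of $W$.

\begin{df}\label{d:CutCategory}
A triple $(u,c,v)$, where $c$ is a cube of positive dimension and $ucv\in W$, is \emph{critical} if $(u,cv)$ is early and $(uc,v)$ is late. \emph{The cut category} $\cS$ has the critical triples as objects. A morphism $(u',c',v')\to(u,c,v)$, where $c\in K[n]$, is a pair $S\subsetneq T\subseteq\underline n$ such that
\[
	u'=u\,c[\emptyset,S],\qquad c'=c[S,T],\qquad v'=c[T,\underline n]\,v.
\]
Morphisms are composed by regarding a face of a face as a face. This is well defined by (\ref{e:FacesInPi}).
\end{df}

Let $\bc=(c_1,\dots,c_l)\in\Ch_W$. By Definition \ref{d:Cut}, there is a unique $i$ such that the splitting $(c_1\cdots c_j,\,c_{j+1}\cdots c_l)$ is early for $j<i$ and late for $j\geq i$. We call $c_i$ \emph{the critical cube} of $\bc$ and put
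\[
	q(\bc)=(c_1\cdots c_{i-1},\;c_i,\;c_{i+1}\cdots c_l).
\]

\begin{prp}
This assignment extends to a functor $q:\Ch_W\to\cS$.
\end{prp}
\begin{proof}
Let $\psi:\be\to\bc$ be a morphism and write $\bc=\ba\,c\,\bb$, where $c\in K[n]$ is the critical cube. Let $(S_j)_{j=0}^r$ be the flag (\ref{e:Flag}) that $\psi$ assigns to $c$. By (\ref{e:FacesInPi}), the splittings of $\be$ at the vertices that come from $c$ are
\[
	\big(\ba\,c[\emptyset,S_j],\;c[S_j,\underline n]\,\bb\big),\qquad j=0,\dots,r.
\]
The first one is early and the last one is late. Thus the critical cube of $\be$ is $c[S_{j-1},S_j]$ for a unique $j$, and $q(\psi):=(S_{j-1},S_j)$ is a morphism $q(\be)\to q(\bc)$. Since $q(\psi)$ is the restriction of the map of wedges $\psi$ to the critical cubes, $q$ preserves identities and compositions.
\end{proof}

For $\sigma\in\cS$ put $F(\sigma)=\sigma\downarrow q$. This is a diagram of categories indexed by $\cS^\op$, with compatible forgetful functors $F(\sigma)\to\Ch_W$.

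\begin{thm}\label{t:Cut}
For every cut of $W$:
\begin{enumerate}[\normalfont (a)]
\item the category $\cS$ has dimension at most $d-1$,
\item the map $\hocolim_{\sigma\in\cS^\op}|F(\sigma)|\to|\Ch_W|$ is a homotopy equivalence,
\item for every $\sigma=(u,c,v)\in\cS$, the functor
\[
	\iota:u\times v\ni(\ba,\bb)\mapsto(\ba\,c\,\bb,\;\mathrm{id}_\sigma)\in F(\sigma)
\]
is a homotopy equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
A non-identity morphism of $\cS$ strictly increases the dimension of the cube, and this dimension lies between $1$ and $d$. This proves (a). Part (b) is (N2).

The functor $\iota$ identifies $u\times v$ with the fiber $q^{-1}(\sigma)$, whose morphisms are those that lie over $\mathrm{id}_\sigma$. We construct a right adjoint of $\iota$. An object of $F(\sigma)$ is a chain $\bc'=\ba'c'\bb'$, with critical cube $c'\in K[n]$, together with a morphism $g=(S,T):\sigma\to q(\bc')$. The chain
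\[
	\rho(\bc',g)=\ba'\;c'[\emptyset,S]\;c'[S,T]\;c'[T,\underline n]\;\bb'
\]
lies in $q^{-1}(\sigma)$, and the evident morphism $\epsilon:\rho(\bc',g)\to\bc'$ satisfies $q(\epsilon)=g$.

For $\be\in q^{-1}(\sigma)$, a morphism $(\be,\mathrm{id}_\sigma)\to(\bc',g)$ is a morphism $\psi:\be\to\bc'$ with $q(\psi)=g$. Then $S$ and $T$ are consecutive terms of the flag that $\psi$ assigns to $c'$. Breaking this flag at $S$ and $T$ gives the unique factorization $\psi=\epsilon\circ\psi'$, and $q(\psi')=\mathrm{id}_\sigma$. Hence $\rho$ is right adjoint to $\iota$, and (c) follows from (N1).
\end{proof}

\begin{cor}\label{c:Cut}
Assume that $W=\Pi(\bO,\bI)$, and that $u$ and $v$ are contractible for every critical triple $(u,c,v)$. Then $\vP(K)_\bO^\bI\simeq|\cS|$.
\end{cor}
\begin{proof}
Combine Theorems \ref{t:Z} and \ref{t:Cut}.
\end{proof}

\section{Compression theorem}

In this section we prove Theorem \ref{t:Compression}, for a somewhat larger class of groups.

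\begin{df}
\emph{A malnormal partition} of a group $\Gamma$ is a family $\cA$ of subgroups, closed under conjugation, such that every non-trivial element of $\Gamma$ lies in exactly one member of $\cA$, and every member is its own normalizer.
\end{df}

If $1\neq g\in A\in\cA$ and $t$ commutes with $g$, then $g\in A\cap tAt^{-1}$, so $tAt^{-1}=A$ and $t\in A$. Thus $A$ contains the centralizer of $g$.

\begin{exa}\label{x:Hyperbolic}
In a torsion-free hyperbolic group, the centralizer of each non-trivial element is infinite cyclic \cite[Corollary III.$\Gamma$.3.10]{BH}. These centralizers form a malnormal partition. Indeed, each of them is the centralizer of any of its non-trivial elements, so distinct ones meet trivially. Suppose that $t$ normalizes a centralizer $\langle a\rangle$ and does not belong to it. Then $tat^{-1}=a^{-1}$, so $t^2=a^k$ for some $k$. Conjugating by $t$ gives $k=0$, which contradicts torsion-freeness.
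\end{exa}

\begin{thm}\label{t:CompressionGeneral}
Let $K$ be a bi-pointed $\square$--set of dimension at most $d$, where $d\geq 1$, and let $\cA$ be a malnormal partition of $\Gamma$. Then every map $\vP(K)_\bO^\bI\to B\Gamma$ factors, up to homotopy, through a space obtained from a disjoint union of spaces $BA$, $A\in\cA$, by attaching cells of dimensions at most $d-1$.
\end{thm}

We regard $\Gamma$ as a category with one object. By Theorem \ref{t:Z}, and since $B\Gamma$ is aspherical, the given map is represented by a functor $\phi:\Ch(K)\to\Gamma$. For chains $\ba\in\Ch(K)_\bO^z$ and $\bb\in\Ch(K)_z^\bI$, concatenation followed by $\phi$ induces a homomorphism
\[
	\pi_1(\Ch(K)_\bO^z,\ba)\times\pi_1(\Ch(K)_z^\bI,\bb)\to\Gamma.
\]
Let $G^-(\ba,\bb)$ and $G^+(\ba,\bb)$ be the images of the first and of the second factor. Three properties of these subgroups follow from the definition:
\begin{enumerate}
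\item the elements of $G^-(\ba,\bb)$ commute with the elements of $G^+(\ba,\bb)$,
\item up to conjugacy, $G^-(\ba,\bb)$ depends only on the components of $\ba$ and $\bb$,
\item $G^-(\ba,\be\bb)\subseteq G^-(\ba\be,\bb)$ whenever $\ba\be\bb\in\Ch(K)$.
\end{enumerate}
For (3), note that the functor $\ba'\mapsto\ba'\be\bb$ factors through $\ba'\mapsto\ba'\be$.

Let $W$ be the set of components of $\Ch(K)$ whose fundamental groups have non-trivial images in $\Gamma$. Call a splitting $(u,v)$ early if $G^-(\ba,\bb)$ is trivial for $\ba\in u$ and $\bb\in v$. By (2), this does not depend on the choice of $\ba$ and $\bb$. The next statement holds for an arbitrary group $\Gamma$.

\begin{prp}\label{p:Centralizers}
This is a cut of $W$. For every critical triple $\sigma$, the category $F(\sigma)$ is connected, and the image of its fundamental group in $\Gamma$ is centralized by a non-trivial element.
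\end{prp}
\begin{proof}
The component of the empty chain is a point, so $(1,w)$ is early. The splitting $(w,1)$ is late by the choice of $W$. Condition \ref{d:Cut}.(b) follows from (3).

Let $\sigma=(u,c,v)$ be critical, and choose $\ba\in u$ and $\bb\in v$. By Theorem \ref{t:Cut}.(c), $F(\sigma)$ is connected, and the image of its fundamental group at $\iota(\ba,\bb)$ is generated by $G^-(\ba,c\bb)$ and $G^+(\ba c,\bb)$. The first group is trivial because $(u,cv)$ is early. By (1), the second one commutes with $G^-(\ba c,\bb)$, which is non-trivial because $(uc,v)$ is late.
\end{proof}

\begin{lem}\label{l:Collapse}
Let $\cA$ be a malnormal partition of $\Gamma$ and let $\cJ$ be a category of dimension at most $k$. Let $F$ be a $\cJ$--diagram of connected categories with compatible functors $F(j)\to\Gamma$. Assume that the image of each $\pi_1F(j)$ is trivial or lies in a member of $\cA$. Then the induced map $\hocolim_{\cJ}|F|\to B\Gamma$ factors, up to homotopy, through a space obtained from a disjoint union of spaces $BA$, $A\in\cA$, by attaching cells of dimensions at most $k$.
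\end{lem}
\begin{proof}
Let $F'(j)$ be the groupoid with the same objects as $F(j)$, in which $F'(j)(a,b)\subseteq\Gamma$ is the set of images of zigzags from $a$ to $b$ in $F(j)$. The given functors factor, naturally in $j$, as $F(j)\to F'(j)\to\Gamma$. So it suffices to factor the map $X\to B\Gamma$, where $X=\hocolim_\cJ|F'|$.

Let $\cJ_1\subseteq\cJ$ be the full subcategory of those $j$ for which the vertex groups of $F'(j)$ are non-trivial, and let $X_1=\hocolim_{\cJ_1}|F'|$. All functors in the diagram $F'$ are faithful. Hence, if $j\in\cJ_1$ and there is a morphism $j\to j'$, then $j'\in\cJ_1$. In the standard model of the homotopy colimit, $X$ is therefore obtained from $X_1$ by attaching the pairs
\[
	|F'(j_0)|\times(\Delta^r,\partial\Delta^r),
\]
one for each non-degenerate simplex $j_0\to\dots\to j_r$ with $j_0\notin\cJ_1$. Here $r\leq k$ and $|F'(j_0)|$ is contractible. Thus $(X,X_1)$ is homotopy equivalent to a relative CW-complex of dimension at most $k$.

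By (N4), $X_1$ is equivalent to the nerve of the Grothendieck construction, whose objects are the pairs $(j,a)$ with $j\in\cJ_1$ and $a\in F'(j)$. Let $A(j,a)$ be the unique member of $\cA$ that contains the non-trivial group $F'(j)(a,a)$. Suppose that a morphism $(j,a)\to(j',a')$ has image $g\in\Gamma$. Conjugation by $g$ carries $F'(j)(a,a)$ into $F'(j')(a',a')$, and hence
\[
	g\,A(j,a)\,g^{-1}=A(j',a').
\]
It follows that the image of $\pi_1(X_1,(j,a))$ normalizes $A(j,a)$, and so it lies in $A(j,a)$. Consequently, $X_1\to B\Gamma$ factors up to homotopy through a disjoint union $Y$ of spaces $BA$, one for each component of $X_1$. Then $X\to B\Gamma$ factors through the homotopy push-out of $Y\leftarrow X_1\to X$, which has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CompressionGeneral}]
On each component that does not belong to $W$, the map $|\phi|$ is null-homotopic, so it factors through a point. By Theorem \ref{t:Cut}, the union of the remaining components is the homotopy colimit of $|F|$ over a category of dimension at most $d-1$. By Proposition \ref{p:Centralizers}, the image of each $\pi_1F(\sigma)$ lies in the centralizer of a non-trivial element, and hence in a member of $\cA$. Now apply Lemma \ref{l:Collapse}.
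\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Compression}]
For the partition of Example \ref{x:Hyperbolic}, all spaces $BA$ are circles, and $d-1\geq 1$.
\end{proof}

\section{Realization of complexes}

In this section we show that the bound in Theorem \ref{t:Compression} is attained, and we prove Theorem \ref{t:Main}. Let $L$ be an $n$--dimensional simplicial complex. After a barycentric subdivision, we may assume that its vertices are colored with $1,\dots,n+1$ so that the vertices of each simplex have different colors.

We first modify the standard cube $\square^{n+1}$ at its initial vertex. The cubes of $\square^{n+1}$ are the words in $\{0,1,*\}^{n+1}$. For $\tau\in L\cup\{\emptyset\}$, let $\bar\tau$ be the word that has $*$ at the colors of $\tau$ and $0$ elsewhere. The $\square$--set $K_L$ has the following cubes:
\begin{itemize}
\item the words that contain at least one $1$, with their usual faces,
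\item one $k$--cube $\tau$ for every $\tau\in L\cup\{\emptyset\}$ with $k$ vertices. Its face $d^0_i(\tau)$ is obtained by deleting the $i$--th vertex in the order of colors, and $d^1_i(\tau)=d^1_i(\bar\tau)$.
\end{itemize}
The pre-cubical relations that involve only lower faces of $\tau$ hold in $L$. The other ones hold because the projection $K_L\to\square^{n+1}$ commutes with faces and is injective over the words that contain a $1$. We take $\bO=\emptyset$ and $\bI=(1,\dots,1)$.

\begin{prp}\label{p:Realization}
The $\square$--set $K_L$ has dimension $n+1$, and $\vP(K_L)_\bO^\bI\simeq|L|$.
\end{prp}
\begin{proof}
Declare a splitting early if its middle vertex is $\bO$. This is a cut of $\Pi(\bO,\bI)$. For a vertex $z\neq\bO$, the category $\Ch(K_L)_z^\bI=\Ch(\square^{n+1})_z^\bI$ is contractible. So there is exactly one critical triple $(1,\tau,v)$ for each non-empty simplex $\tau$, and $\cS$ is the face poset of $L$. Corollary \ref{c:Cut} finishes the proof.
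\end{proof}

\begin{prp}\label{p:RealizationEuclid}
If $L$ is finite, then there is a Euclidean complex $K$ in $\R^{2n+2}$ with $\vP(K)_\bO^\bI\simeq|L|$.
\end{prp}
\begin{proof}
Number the vertices of $L$ by $0,\dots,k$. Let $D$ be the complex of those elementary cubes in $[0,k+1]^2$ whose points $(a,b)$ all satisfy $a+b\leq k$. Its realization is star-shaped about the origin, and hence contractible. To the vertex $j$ of $L$ assign the edge $e_j=[j,j+1]\times\{k-j\}$, which starts in $D$ and ends outside $D$.

Consider the box $[\bO,\bI]=([0,k+1]^2)^{n+1}$. Call a vertex of the box early if it lies in $D^{n+1}$, and late otherwise. Let $K$ consist of the following elementary cubes of the box:
\begin{enumerate}
\item the cubes with an early final vertex,
\item the cubes with a late initial vertex,
\item for each non-empty $\tau\in L$, the cubes $c_1\times\dots\times c_{n+1}$ such that $c_i=e_j$ if $\tau$ has a vertex $j$ of color $i$, and $c_i\in D$ if $\tau$ has no vertex of color $i$.
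\end{enumerate}
This set is closed under taking faces. Indeed, replacing some $e_j$ by its final vertex gives a cube of type (2), and replacing it by its initial vertex gives a cube of type (3) or (1).

Declare a splitting early if its middle vertex is early. This is a cut of $\Pi(\bO,\bI)$. The complex $K$ contains the box $[\bO,z]$ for every early vertex $z$, and the box $[z,\bI]$ for every late one. Hence $\cS$ is the poset of cubes of type (3), ordered by inclusion, and $\vP(K)_\bO^\bI\simeq|\cS|$ by Corollary \ref{c:Cut}.

Let $\theta$ be the order-preserving map from $\cS$ to the face poset of $L$ that sends a cube to its simplex $\tau$. The fiber $\theta^{-1}(\tau)$ is a product of face posets of $D$, so it is contractible. For $c\in\cS$ with $\theta(c)\supseteq\tau$, let $r(c)$ be obtained by replacing the factors $e_j$, $j\in\theta(c)\setminus\tau$, with their initial vertices. Then $r$ is an order-preserving retraction of $\tau\downarrow\theta$ onto $\theta^{-1}(\tau)$, and $r(c)\leq c$. Thus $\tau\downarrow\theta$ is contractible, and $|\cS|\simeq|L|$ by (N3).
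\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
Part (a) is given by Propositions \ref{p:Realization} and \ref{p:RealizationEuclid}. A closed connected hyperbolic $n$--manifold $M$ is the classifying space of a torsion-free hyperbolic group. If $\dim K\leq n$, then by Theorem \ref{t:Compression} every map $\vP(K)_\bO^\bI\to M$ is zero on $H_n(-;\F_2)$. Since $H_n(M;\F_2)\neq 0$, no such map has a homotopy section.
\end{proof}

Theorem \ref{t:Compression} and Proposition \ref{p:Realization} also give the following characterization.

\begin{cor}
Let $\Gamma$ be a torsion-free hyperbolic group and let $d\geq 2$. Then $B\Gamma$ is a homotopy retract of the execution space of a $\square$--set of dimension at most $d$ if and only if it is a homotopy retract of a CW-complex of dimension at most $d-1$.\qed
\end{cor}

\section{Cohomology operations}

Fix a bi-pointed $\square$--set $K$ of dimension at most $d$, where $d\geq 2$. Theorem \ref{t:Powers} will follow from a stable counterpart of the compression theorem.

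\begin{thm}\label{t:Stable}
For every $m\geq 0$ there is a map of spectra $\Sigma^\infty_+\vP(K)_\bO^\bI\to E_m$ such that, for every field $\F$,
\begin{enumerate}[\normalfont (a)]
\item the induced map on $H^i(-;\F)$ is surjective for $i\leq m$,
\item $H^i(E_m;\F)=0$ for $i>m(d-1)$.
\end{enumerate}
\end{thm}

Let $K'$ be obtained from $K$ by identifying all vertices. A morphism of $\Ch(K')$ replaces each cube by a sequence of its faces which, read in $K$, is a chain with the same endpoints. So its source is a chain from $\bO$ to $\bI$ in $K$ if and only if its target is. Hence $\Ch(K)$ is a union of components of $\Ch(K')$, and we may assume that $K$ has only one vertex.

The nerve $M_\bullet$ of $\Ch(K)$ is then a simplicial monoid. It is graded by length, and its part of length $0$ is a point. Consider the ring spectra
\[
	R=\Sigma^\infty_+|M_\bullet|,\qquad B=\Sigma^\infty_+\pi_0|M_\bullet|,
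\]
also graded by length. The sphere spectrum $\Sph$, placed in length $0$, is an $R$--bimodule via the projection that kills all summands of positive length. All modules below are graded by non-negative lengths, and $\otimes_R$ denotes the derived smash product over $R$. Fix a field $\F$, and for a spectrum $N$ put
\[
	h(N)=\sup\{i\;|\;H_i(N;\F)\neq 0\}.
\]

\begin{prp}\label{p:Tor}
$h(\Sph\otimes_R\Sph)\leq d$.
\end{prp}
\begin{proof}
Let $G_k\subseteq M_k$ be the set of simplices $\bc_0\to\dots\to\bc_k$ such that $\bc_k$ consists of a single cube. Every $k$--simplex of $M_\bullet$ is uniquely a concatenation of elements of $G_k$, one for each cube of its last chain. Thus the monoid algebra $\F[M_k]$ is free associative on $G_k$. It follows that $\Tor^{\F[M_k]}_s(\F,\F)$ is $\F$ for $s=0$, is the space of indecomposables $Q_k\cong\F G_k$ for $s=1$, and vanishes for $s>1$.

The source of a non-identity morphism of $\Ch(K)$ has more cubes than its target, and a single cube is divided into at most $d$ cubes. So for $k\geq d$ every element of $G_k$ is a degeneracy of an element of $G_{k-1}$. Hence $\pi_k(Q_\bullet)=0$ for $k\geq d$.

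The groups $H_*(\Sph\otimes_R\Sph;\F)$ are computed by the bar construction on the simplicial algebra $\F[M_\bullet]$. Its spectral sequence has $E^2_{k,s}=\pi_k\Tor_s^{\F[M_\bullet]}(\F,\F)$, and we have shown that this vanishes for $k+s>d$.
\end{proof}

\begin{prp}\label{p:Estimate}
For a right $R$--module $N$ and a left $R$--module $N'$, we have
\[
	h(N\otimes_RN')\leq h(N\otimes_R\Sph)+h(N'),\qquad
	h(N\otimes_RN')\leq h(N)+h(\Sph\otimes_RN').
\]
\end{prp}
\begin{proof}
Filter $N'$ by the submodules formed by the summands of length at least $\ell$. The $\ell$--th quotient $N'_\ell$ is concentrated in a single length, so $R$ acts on it through $\Sph$. The induced filtration of $N\otimes_RN'$ is finite in each total length, and its quotients are $(N\otimes_R\Sph)\otimes_\Sph N'_\ell$. The K\"unneth formula gives the first inequality. The second one is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Stable}]
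Let $I$ be the fiber of the map of $R$--bimodules $R\to B$. This map is an isomorphism on $\pi_0$ and has a section as a map of spectra, so $\pi_i(I)=0$ for $i<1$. Let $I^k=I\otimes_R\dots\otimes_RI$, with $k$ factors, and let $I^0=R$. Since $R$ is connective, $\pi_i(I^k)=0$ for $i<k$. There are cofiber sequences
\[
	I^{k+1}\to I^k\to I^k\otimes_RB.
\]
Define $E_m$ as the cofiber of the composition $I^{m+1}\to R$. Then $R\to E_m$ satisfies (a), because $H^i(I^{m+1};\F)=0$ for $i\leq m$.

We have $h(B)=0$, so $h(B\otimes_R\Sph)\leq d$ by Propositions \ref{p:Tor} and \ref{p:Estimate}. The cofiber sequence $I\otimes_R\Sph\to\Sph\to B\otimes_R\Sph$ now gives $h(I\otimes_R\Sph)\leq d-1$. By Proposition \ref{p:Estimate} and induction,
\[
	h(I^k\otimes_RB)\leq h(I\otimes_R\Sph)+h(I^{k-1}\otimes_RB)\leq k(d-1).
\]
The spectrum $E_m$ has a finite filtration with quotients $I^k\otimes_RB$, $0\leq k\leq m$, and (b) follows.
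\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Powers}]
The class $x$ is the image of a class in $H^m(E_m;\F_p)$. A stable operation of degree greater than $m(d-2)$ takes that class to a degree in which $E_m$ has no cohomology. If $p=2$ or $m$ is even, then $x^q$ is the value on $x$ of a composition of Steenrod squares or reduced powers, of total degree $m(q-1)>m(d-2)$. Otherwise, $x^2=0$ by graded commutativity.
\end{proof}

\begin{exa}
Let $n=2^k$, $k\geq 1$. The generator $x\in H^1(\mathbb{RP}^n;\F_2)$ satisfies $x^n\neq 0$. By Theorem \ref{t:Powers} and Proposition \ref{p:Realization}, the least dimension of a $\square$--set with execution space $\mathbb{RP}^n$ is exactly $n+1$. In particular, the condition $q\geq d$ cannot be weakened to $q\geq d-1$. Similarly, if $\mathbb{CP}^n$ is a homotopy retract of $\vP(K)_\bO^\bI$, then $\dim K$ exceeds every prime power $q\leq n$, and hence $\dim K>n/2$.
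\end{exa}

\section{Three processes}

In this section we prove Theorem \ref{t:Three}. Fix a bi-pointed Euclidean complex $K$ in $\R^3=\R^2\times\R$, and call the last coordinate \emph{the height}. We may assume that $\bO$ is the origin, that $\bO\leq\bI$, and that $K$ lies in the box $[\bO,\bI]$. We may also assume that $\bI$ does not lie on the height axis, since otherwise the execution space is empty or contractible.

For an elementary cube $\tau$ in $\R^2$, the set $\{h\in\R\;|\;\tau\times\{h\}\subseteq|K|\}$ is a finite disjoint union of closed intervals, possibly of length $0$. Let $\bar K$ be the $\square$--set whose cubes are the pairs $(\tau,J)$, where $J$ is one of these intervals. The face $d_i^\varepsilon(\tau,J)$ is the unique cube $(d_i^\varepsilon\tau,J')$ with $J'\supseteq J$. This $\square$--set is finite, has dimension at most $2$, and maps to the grid in $\R^2$.

Every cube $\tau\times J_0$ of $K$ has \emph{a shadow} in $\bar K$, namely the cube $(\tau,J)$ with $J\supseteq J_0$. The shadow of a face is a face of the shadow. We take the shadows of $\bO$ and $\bI$ as the base points of $\bar K$. By \ref{ss:Euclid}, both $\Ch(K)$ and $\Ch(\bar K)$ are posets.

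\begin{df}
A chain $((\tau_1,J_1),\dots,(\tau_l,J_l))\in\Ch(\bar K)$ is \emph{feasible} if there are numbers $h_1\leq\dots\leq h_l$ with $h_i\in J_i$. The poset of feasible chains is denoted by $\cF$.
\end{df}

Passing to faces enlarges the intervals, so every chain below a feasible chain is feasible. By taking $h_j=\max_{i\leq j}\min J_i$, we see that a chain is feasible if and only if
\begin{equation}\label{e:Pairs}
	\min J_i\leq\max J_j\qquad\text{for all $i<j$.}
\end{equation}

\begin{prp}\label{p:NPC}
The poset $\cF$ is the face poset of a finite non-positively curved cube complex.
\end{prp}
\begin{proof}
A chain in $\bar K$ consists of edges and squares. If it has $k$ squares, then the chains below it form the face poset of a $k$--cube, because each square is either kept or replaced by one of its two boundary paths. So $\cF$ is the face poset of a finite cube complex, whose vertices are the feasible chains of edges. By Gromov's criterion \cite[Theorem II.5.20]{BH}, such a complex is non-positively curved if the link of every vertex is a flag simplicial complex.

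Let $\be=(e_1,\dots,e_m)$ be a vertex. \emph{A move} is a pair $(i,s)$, where $s$ is a square of $\bar K$ that has $(e_i,e_{i+1})$ as one of its boundary paths. The chains above $\be$ correspond bijectively to the sets of moves whose positions $\{i,i+1\}$ are pairwise disjoint. Hence the link of $\be$ is the simplicial complex of those sets of disjoint moves that give feasible chains.

Suppose that some vertices of this link are pairwise adjacent. These moves are disjoint, so together they define a chain $\bb$. Any two cubes of $\bb$ occur, in the same order, in a chain obtained from $\be$ by at most two of these moves, and that chain is feasible. Thus $\bb$ satisfies (\ref{e:Pairs}), and the given vertices span a simplex.
\end{proof}

For $\bc\in\Ch(K)$, let $\pi(\bc)$ be the sequence of shadows of its cubes, with the vertices omitted. This is a chain in $\bar K$, and the heights of the initial vertices of the cubes of $\bc$ show that it is feasible. We obtain an order-preserving map $\pi:\Ch(K)\to\cF$.

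\begin{prp}\label{p:Shadow}
The map $\pi$ is a homotopy equivalence.
\end{prp}
\begin{proof}
Fix $\bb=((\tau_i,J_i))_{i=1}^l\in\cF$. Let $K_\bb\subseteq K$ be the subcomplex of cubes whose shadows are faces of cubes of $\bb$. Then $\pi\downarrow\bb=\Ch(K_\bb)$. By (N3) and Theorem \ref{t:Z}, it suffices to show that $\vP(K_\bb)_\bO^\bI$ is contractible.

A d-path that starts at the origin is \emph{natural} if it is parametrized by the sum of its coordinates. Every d-path $\alpha$ has a natural reparametrization $\nat(\alpha)$. For fixed endpoints, $\nat$ is continuous and is a homotopy inverse of the inclusion of the subspace $\vN$ of natural d-paths \cite[Propositions 2.15 and 2.16]{R-Trace}. So we may work with $\vN(K_\bb)_\bO^\bI$.

Let $Q=\tau_1\cup\dots\cup\tau_l\subseteq\R^2$. The fiber of the projection $|K_\bb|\to Q$ over a point $y$ is a single interval $J(y)$, and $J(y)\supseteq J_i$ for $y\in\tau_i$. Every natural d-path in $K_\bb$ from $\bO$ to $\bI$ has a unique presentation
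\[
	t\mapsto\big(\beta(s(t)),\,\eta(t)\big).
\]
Here $\beta$ is the natural reparametrization of its projection to $Q$, and $s$, $\eta$ are non-decreasing functions such that
\begin{equation}\label{e:Admissible}
	s(t)+\eta(t)=t,\qquad \eta(t)\in J(\beta(s(t))).
\end{equation}
The triple $(\beta,s,\eta)$ depends continuously on the path.

Choose $h_1\leq\dots\leq h_l$ with $h_i\in J_i$. Let $(s_*,\eta_*)$ be the following staircase, parametrized so that $s_*(t)+\eta_*(t)=t$. First $\eta_*$ rises from $0$ to $h_1$, then $s_*$ advances by $\dim\tau_1$, then $\eta_*$ rises to $h_2$, and so on; at the end $\eta_*$ rises from $h_l$ to the height of $\bI$. The interval over the common vertex of $\tau_i$ and $\tau_{i+1}$ contains both $h_i$ and $h_{i+1}$. Likewise, the intervals over the two ends of $Q$ contain the first and the last rise. Therefore $(s_*,\eta_*)$ satisfies (\ref{e:Admissible}) for every $\beta$.

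For $\lambda\in[0,1]$ put $(s_\lambda,\eta_\lambda)=(1-\lambda)(s,\eta)+\lambda(s_*,\eta_*)$. We claim that this pair satisfies (\ref{e:Admissible}), with the same $\beta$. Fix $t$ and assume that $s(t)\leq s_*(t)$; the other case is symmetric. Then
\[
	s(t)\leq s_\lambda(t)\leq s_*(t),\qquad \eta_*(t)\leq\eta_\lambda(t)\leq\eta(t).
\]
Choose $t''\leq t\leq t'$ with $s_*(t'')=s_\lambda(t)=s(t')$. Both $\eta_*(t'')$ and $\eta(t')$ belong to the interval $J(\beta(s_\lambda(t)))$, and $\eta_*(t'')\leq\eta_\lambda(t)\leq\eta(t')$. This proves the claim.

Thus the paths $(\beta\circ s_\lambda,\eta_\lambda)$ define a deformation retraction of $\vN(K_\bb)_\bO^\bI$ onto the subspace where $(s,\eta)=(s_*,\eta_*)$. This subspace is homeomorphic to the space of natural d-paths $\beta$ that traverse $Q$. All such paths run through each $\tau_i$ during the same interval of time, so they form a non-empty convex set.
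\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Three}]
By Theorem \ref{t:Z} and Proposition \ref{p:Shadow}, we have $\vP(K)_\bO^\bI\simeq|\cF|$. This is the barycentric subdivision of the cube complex of Proposition \ref{p:NPC}. Its components are aspherical by the Cartan--Hadamard theorem \cite[Theorem II.4.1]{BH}, and the fundamental group of a finite-dimensional aspherical complex is torsion-free.
\end{proof}

\begin{exa}
Let $K=\partial\square^4$, which is a Euclidean complex in $\R^4$. For the cut whose only early middle vertex is $\bO$, the category $\cS$ is the face poset of $\partial\Delta^3$. Corollary \ref{c:Cut} gives the well-known equivalence $\vP(K)_\bO^\bI\simeq S^2$. Hence Theorem \ref{t:Three} extends neither to four processes nor to arbitrary $\square$--sets of dimension $3$.
\end{exa}

\end{document}
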